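\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Magnetic resonances and SSF without determinants]
{Magnetic resonances and spectral shift function\\ without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a 3D Schr\"odinger operator with a constant magnetic field and a longitudinal potential, near one of its embedded eigenvalues $2bq+\la$ of infinite multiplicity. For decaying perturbations which are analytic at infinity along the field, Khochman bounded the number of resonances at distance about $r$ from this eigenvalue, and obtained a Breit--Wigner approximation and a local trace formula. We give a short proof of the three results. A Riesz projection turns the resonances into the eigenvalues of one trace class operator, independent of $r$. Two algebraic identities compare its singular values with those of a Toeplitz operator. The upper bound then follows from Weyl's inequality, and the Breit--Wigner approximation from Lidskii's theorem.
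\end{abstract}

\maketitle

\noindent{\it Mathematics classification}: 35P25, 35J10, 47B10, 81Q10.

\section{Introduction}

Resonances of Schr\"odinger operators can be realized as eigenvalues by complex dilation (Aguilar--Combes \cite{AC}) or distortion (Hunziker \cite{Hu}). In a constant magnetic field, one deforms only the variable parallel to the field. Astaburuaga--Briet--Bruneau--Fern\'andez--Raikov \cite{ABBFR} did this for an operator $H_0$ whose longitudinal potential has a bound state of energy $\la$. Each number $2bq+\la$ is then an eigenvalue of infinite multiplicity, at which the resonances of $H=H_0+V$ may accumulate.

Khochman \cite{Kh} estimated the number of these resonances in a ring of radii $r$ and $2r$, and related them to the spectral shift function (SSF); see also Bruneau--Khochman--Raikov \cite{BKR}. His proof adapts the method used by Bony--Bruneau--Raikov \cite{BBR1} at the Landau levels, which Sambou \cite{Sa} later carried over to Pauli operators. The resonances are the zeros of a regularized determinant, which is reduced by several splittings to a determinant depending on $r$. The latter is bounded from above, and then from below through a comparison with the undistorted problem and the limiting absorption principle. One concludes with Jensen's inequality, a factorization theorem of Sj\"ostrand \cite{Sj} and a regularized SSF. An index method of Bony--Bruneau--Raikov \cite{BBR2} gives asymptotics for related problems, but it requires self-adjointness and invertibility conditions which are not assumed in \cite{Kh}.

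The aim of this paper is to prove Theorems 2.1--2.3 of \cite{Kh} without these tools. We draw one fixed circle around $E=2bq+\la$, take the Riesz projection $\Pi$ of the distorted operator $H_\te$, and work with
\[
T=(H_\te-E)\Pi .
\]
The main step, Proposition \ref{key}, bounds the singular values of $T$. It rests on two identities and on the Fredholm alternative. The upper bound which results is slightly stronger than that of \cite{Kh}: it counts all the resonances between distance $r$ and a fixed distance from $E$, and it has no logarithmic loss for power-like decay.

The ingredients are classical. Reduction by a Riesz projection and the algebra of a pair of projections are in Kato \cite{Ka}; see also Avron--Seiler--Simon \cite{ASS}. For self-adjoint Landau Hamiltonians in the plane, eigenvalue clusters were compared with Toeplitz operators by Raikov \cite{Ra}, Raikov--Warzel \cite{RW} and Rozenblum--Tashchiyan \cite{RT}, who also study the perturbed spectral projections. Weyl's inequalities have long served to count resonances, for instance in Sj\"ostrand--Zworski \cite{SZ}. The passage to the trace formula by Green's formula follows Petkov--Zworski \cite{PZ}, Bruneau--Petkov \cite{BP} and \cite{BBR1}.

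The results are stated in Section \ref{s2} and the operator $T$ is constructed in Section \ref{s3}. Section \ref{s4} contains the upper bound, and Section \ref{s5} the formulas for the SSF.

\section{Assumptions and results}\label{s2}

In this section we recall the setting of \cite{Kh} and state the three theorems. Write $x=(X_\perp,x_3)\in\R^2\times\R$, fix $b>0$, and consider in $L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$ the operators
\[
H_0=H_\perp\otimes1+1\otimes h,\qquad H=H_0+V,
\]
where
\[
H_\perp=\Big(i\partial_1-\frac{bx_2}2\Big)^2+\Big(i\partial_2+\frac{bx_1}2\Big)^2-b,
\qquad h=-\partial_3^2+v_0(x_3).
\]
One has $H_\perp=\sum_{j\ge0}2bj\,p_j$, where each orthogonal projection $p_j$ has a kernel equal to $b/2\pi$ on the diagonal.

The potentials $v_0$ and $V$ are real on $\R$ and $\R^3$. For some $R_0>0$ and $0<\epsilon<1$, they extend holomorphically in $x_3$ to
$C_{\epsilon,0}=\{z\in\C;\ |\im z|\le\epsilon|\re z|,\ |\re z|\ge R_0\}$.
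For $x_3\in\R\cup C_{\epsilon,0}$ they obey
\[
|v_0(x_3)|\le C\langle x_3\rangle^{-\delta_0},\qquad
|V(x)|\le C\langle X_\perp\rangle^{-\delta_\perp}\langle x_3\rangle^{-\delta_\parallel},
\qquad \delta_0,\delta_\parallel>1,\quad\delta_\perp>2,
\]
where $\langle x\rangle=(1+|x|^2)^{1/2}$. As in \cite{Kh}, the discrete spectrum of $h$ consists of one eigenvalue $\la\in(-2b,0)$, which is simple. We fix $q\in\N=\{0,1,\dots\}$ and put
\[
E=2bq+\la,\qquad
W(X_\perp)=\sup_{x_3\in\R\cup C_{\epsilon,0}}\langle x_3\rangle^{\delta_\parallel}|V(X_\perp,x_3)|,
\qquad B=p_qWp_q .
\]
We leave aside the trivial case $V=0$. Then $B\ge0$ and $0<\tr B=\frac b{2\pi}\int W<\infty$. The number of eigenvalues of $B$ greater than $s$ is denoted by $n_+(s,B)$.

Let $\kappa\in C^\infty(\R;\R)$ vanish near $[-R_0,R_0]$ and satisfy $\kappa(x)=x$ for large $|x|$, and set $\phi_\te(x)=x+\te\kappa(x)$. The parameter $\te$ varies in an open disc $\Theta$ centered at $0$, chosen so that $\sup_{\te,x}|\te\kappa'(x)|<1/\sqrt2$ and $\phi_\te(\supp\kappa)\subset C_{\epsilon,0}$. For real $\te$, we conjugate $h$, $H_0$ and $H$ by the unitary map $u\mapsto(\phi_\te')^{1/2}\,u\circ\phi_\te$ in the variable $x_3$. This gives differential operators
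\[
h_\te,\qquad H_{0,\te}=H_\perp\otimes1+1\otimes h_\te,\qquad H_\te=H_{0,\te}+V_\te,
\]
with $V_\te(x)=V(X_\perp,\phi_\te(x_3))$. Their coefficients extend holomorphically to $\te\in\Theta$, and we keep the domains of $h$ and $H_0$. For $\im\te>0$, the spectrum of $H_\te$ is discrete in a punctured neighborhood of $E$ (Lemma \ref{prelim}).

\begin{defi}
Let $\im\te>0$. The eigenvalues of $H_\te$ in this punctured neighborhood are called resonances of $H$. They form the set $\Res(H)$, and are always repeated according to the rank of their Riesz projection.
\end{defi}

Proposition \ref{exact} will show that, near $E$, they do not depend on the distortion.

\begin{thm}\label{t1}{\bf[Upper bound]}
There exist $\rho,\nu>0$ such that, as $r\searrow0$,
\[
\#\{w\in\Res(H);\ r<|w-E|<\rho\}
=O\Big(\int_r^\infty n_+(s,\nu B)\frac{ds}s\Big)
=O\big(n_+(r,\nu B)\,|\ln r|\big).
\]
In particular, this bounds the number of resonances in the ring $r<|w-E|<2r$.
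\end{thm}

Since $W=O(\langle X_\perp\rangle^{-\delta_\perp})$, one has $n_+(s,B)=O(s^{-2/\delta_\perp})$ by \cite[Theorem 2.6]{Ra}. The first bound is therefore $O(r^{-2/\delta_\perp})$. Estimates of $n_+(s,B)$ for rapidly decaying $W$ are given in \cite{RW}.

We turn to the SSF $\xi$ of the pair $(H,H_0)$, which satisfies $\langle\xi',f\rangle=-\tr(f(H)-f(H_0))$ for $f\in C_0^\infty(\R)$. With $\nu$ as in Theorem \ref{t1}, set
\[
\tilde n_1(r)=r^{-1}\tr\big(B\,{\bf 1}_{[0,r]}(B)\big),\qquad
N_q(r)=n_+(r,\nu B)\,|\ln r|+\tilde n_1(r/\nu).
\]
As $\tilde n_1(r)\le r^{-1}\int_0^rn_+(s,B)\,ds$, we have $N_q(r)=O(r^{-2/\delta_\perp}|\ln r|)$. Let $\tOm\Subset\Om\Subset\C\setminus\{0\}$ be fixed open sets such that $I=\tOm\cap\R$ is a non-empty interval.

\begin{thm}\label{t2}{\bf[Breit--Wigner approximation]}
For small $r>0$ there is a function $G(\cdot,r)$, holomorphic in $\Om$, such that for $\mu\in E+rI$, in the sense of distributions,
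\[
\xi'(\mu)=\frac1{\pi r}\im G\Big(\frac{\mu-E}r,r\Big)
+\sum_{\substack{w\in\Res(H)\cap(E+r\Om)\\ \im w\ne0}}\frac{\im w}{\pi|\mu-w|^2}
-\sum_{w\in\Res(H)\cap(E+rI)}\delta(\mu-w),
\]
and $G(\cdot,r)=O(N_q(r))$ uniformly on compact subsets of $\Om$. If $\Om$ is simply connected, then $G=g'$, where $g(\cdot,r)$ is holomorphic in $\Om$ and $g(\cdot,r)=O(N_q(r))$ uniformly on $\tOm$.
\end{thm}

\begin{thm}\label{t3}{\bf[Trace formula]}
Let $f$ be holomorphic in $\Om$, and let $\varphi\in C_0^\infty(\Om\cap\R)$ be equal to $1$ on $I$. For small $r>0$,
\[
\tr\Big((\varphi f)\Big(\frac{H-E}r\Big)-(\varphi f)\Big(\frac{H_0-E}r\Big)\Big)
=\sum_{w\in\Res(H)\cap(E+r\tOm)}f\Big(\frac{w-E}r\Big)+\mathcal E_{f,\varphi}(r),
\]
where, with $M_\varphi$ independent of $f$ and $r$,
\[
|\mathcal E_{f,\varphi}(r)|\le M_\varphi\,N_q(r)\,\sup\{|f(\zeta)|;\ \zeta\in\Om\setminus\tOm,\ \im\zeta\le0\}.
\]
\end{thm}

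\begin{rem}
{\rm We have made explicit two conventions which the proofs in \cite{Kh} use. First, the supremum defining $W$ includes the real values of $x_3$, as is needed for the factorization of $V$ in \cite[Section 4]{Kh}. Second, $\Om$ is simply connected when a single-valued $g$ on all of $\Om$ is wanted, as in \cite[Proposition 5.1]{Kh}. The remainders in \cite{Kh} contain a further non-negative term $\tilde n_2(r/\nu)$, which we do not need.}
\end{rem}

\section{Resonances as eigenvalues of a trace class operator}\label{s3}

In this section we check the basic properties of $H_\te$ and define $T$. We need two facts about the one-dimensional operator $h_\te$.

The first is the Aguilar--Combes theorem for distortions \cite{AC,Hu}. If $\im\te>0$, the spectrum of $h_\te$ outside the ray $(1+\te)^{-2}[0,\infty)$ is discrete and lies in $\{\im z\le0\}$. Its real points are the non-zero eigenvalues of $h$, with the same algebraic multiplicities. Since $v_0\in L^1(\R)$, $h$ has no positive eigenvalue. Hence
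\begin{equation}\label{AC}
\sigma(h_\te)\cap\{\im z\ge0\}\subset\{\la,0\},
\end{equation}
and $\la$ is isolated in $\sigma(h_\te)$, with a Riesz projection $p_\parallel$ of rank one.

The second is that $h_\te+t$ is invertible for large $t>0$, with
\begin{equation}\label{ell}
\|u''\|+t\|u\|\le C\|(h_\te+t)u\|,\qquad u\in H^2(\R),
\end{equation}
uniformly in $t$ and $\te\in\Theta$. Indeed, $h_\te$ is $-(\phi_\te')^{-2}\partial_3^2$ plus lower order terms with bounded coefficients, and $\re(\phi'_\te)^{-2}$ has a positive lower bound. So $\re\langle(h_\te+t)u,u\rangle\ge C^{-1}(\|u'\|^2+t\|u\|^2)$ for large $t$. The Lax--Milgram lemma gives the inverse and bounds $t\|u\|+\|u'\|$. The equation then bounds $\|u''\|$.

\begin{lem}\label{prelim}
{\rm(i)} Wherever both resolvents exist, $(z-H_\te)^{-1}-(z-H_{0,\te})^{-1}$ is holomorphic in $(\te,z)$ with values in the trace class. We denote its trace by $m_\te(z)$.

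{\rm(ii)} Let $\im\te>0$. Then $E$ is isolated in $\sigma(H_{0,\te})$, its Riesz projection is $P=p_q\otimes p_\parallel$, and $(H_{0,\te}-E)P=0$. The spectrum of $H_\te$ is discrete in $\C_+=\{\im z>0\}$ and in a punctured neighborhood of $E$. On $\C_+\setminus\sigma(H_\te)$ we have $m_\te=m_0$.
\end{lem}

\begin{proof}
Let $A=H_\perp-\partial_3^2+1$. The operator $H_{0,\te}$ is the direct sum of the blocks $p_j\otimes(h_\te+2bj)$. By \eqref{ell}, for large $t$, $H_{0,\te}+t$ maps $D(A)$ bijectively onto $L^2$, and its inverse has norm $O(1/t)$ in $L^2$. As $V_\te$ is bounded, $H_\te+t$ is invertible too, for all large $t$ and all $\te\in\Theta$. In particular the formal relation $H_\te^*=H_{\bar\te}$ holds with equality of domains.

(i) The function $\omega=W^{1/2}\langle x_3\rangle^{-\delta_\parallel/2}$ is bounded and belongs to $L^2(\R^3)$. The operator $\omega A^{-1}$ is Hilbert--Schmidt, because
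\[
\|\omega A^{-1}\|_2^2=\frac b{4\pi^2}\|\omega\|_{L^2}^2\sum_{j\ge0}\int_\R\frac{dk}{(k^2+2bj+1)^2}<\infty .
\]
Since $|V_\te|\le C\omega^2$, the operator $V_\te A^{-1}$ is compact, and $A^{-1}V_\te A^{-1}$ is holomorphic in $\te$ with values in the trace class. The difference of the resolvents equals
\[
\big(A(\bar z-H_{\bar\te})^{-1}\big)^*\;\big(A^{-1}V_\te A^{-1}\big)\;\big(A(z-H_{0,\te})^{-1}\big),
\]
and the outer factors are bounded and holomorphic.

(ii) By \eqref{ell}, for $z$ in a bounded set, the blocks with large $j$ have resolvents of norm $O(1/j)$. So $\sigma(H_{0,\te})$ is the locally finite union of the sets $2bj+\sigma(h_\te)$. By \eqref{AC} and $-2b<\la<0$, none of these meets $\C_+$, and only the one with $j=q$ contains $E$. This proves the assertions on $H_{0,\te}$.

Thus one connected component of the resolvent set of $H_{0,\te}$ contains $\C_+$, a punctured neighborhood of $E$, and the points $-t$ with $t$ large. The analytic Fredholm theorem, applied to $1-V_\te(z-H_{0,\te})^{-1}$, shows that $\sigma(H_\te)$ is discrete there. Finally, $m_\te(-t)$ is holomorphic in $\te\in\Theta$, and constant for real $\te$ by unitary equivalence. So $m_\te(-t)=m_0(-t)$ for all large $t$, and we conclude by analytic continuation in $z$.
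\end{proof}

From now on $\te$ is fixed with $\im\te>0$, and $L=H_\te-E$, $L_0=H_{0,\te}-E$. Choose $\rho>0$ such that in $\{0<|z|\le\rho\}$ the spectrum of $L_0$ is empty and that of $L$ is discrete, with no point on $|z|=\rho$. Define
\[
\Pi=\frac1{2\pi i}\oint_{|z|=\rho}(z-L)^{-1}dz,\qquad D=\Pi-P,\qquad T=L\Pi=L\Pi-L_0P .
\]
The operators $D$ and $T$ are the contour integrals of $(z-L)^{-1}-(z-L_0)^{-1}$ against $dz/2\pi i$ and $z\,dz/2\pi i$. Both are therefore of trace class. Moreover, $T$ equals $L$ on the range of $\Pi$ and vanishes on its kernel. Hence \emph{the resonances in $0<|w-E|<\rho$ are the numbers $E+z_j$, where $z_j$ are the non-zero eigenvalues of $T$}, repeated according to algebraic multiplicity.

\section{Counting the resonances near $2bq+\la$}\label{s4}

In this section we prove Theorem \ref{t1}. For a compact operator $K$, let $n(s,K)$ be the number of its singular values $s_j(K)$ greater than $s>0$. We use the Ky Fan inequalities
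\begin{equation}\label{KF}
n(s+t,K_1+K_2)\le n(s,K_1)+n(t,K_2),\qquad n(st,K_1K_2)\le n(s,K_1)+n(t,K_2),
\end{equation}
and Weyl's inequality for the eigenvalues $\la_j(K)$,
\begin{equation}\label{Weyl}
\sum_j\Phi(|\la_j(K)|)\le\sum_j\Phi(s_j(K))=\int_0^\infty n(s,K)\,d\Phi(s).
\end{equation}
Here $\Phi$ is any continuous non-decreasing function on $[0,\infty)$ such that $\Phi(0)=0$ and $t\mapsto\Phi(e^t)$ is convex; see \cite[Chapter II, \S\S2--3]{GK}.

\begin{prop}\label{key}
There exist $c,k>0$ such that $n(s,T)\le6\,n_+(s,cB)+k$ for all $s>0$.
\end{prop}

\begin{proof}
Since $P$ commutes with $L_0$ and $L_0P=0$, we have $LP=V_\te P$, and $PL=PV_\te$ on the domain of $L$. Let $S$ be the bounded operator which inverts $L$ on $\ker\Pi$ and vanishes on the range of $\Pi$. Then
\[
(1-\Pi)P=SLP=SV_\te P,\qquad P(1-\Pi)=PLS=PV_\te S .
\]
Using $D^2=\Pi+P-\Pi P-P\Pi$ and $(1-\Pi)T=0$, we obtain the two identities
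\begin{align}
(1-D)D&=-(1-\Pi)P-P(1-\Pi)=-SV_\te P-PV_\te S,\label{id1}\\
(1-D)T&=PT=PV_\te\Pi=PV_\te P+PV_\te D.\label{id2}
\end{align}
As $D$ is compact, there is a bounded operator $Q$ such that $Q(1-D)-1$ has finite rank. Multiply both identities by $Q$ on the left, and substitute the first into the second. This gives
\begin{equation}\label{three}
T=QPV_\te P-Q(PV_\te)QS(V_\te P)-Q(PV_\te)Q(PV_\te)S+\text{(finite rank)}.
\end{equation}

Now $V_\te=W^{1/2}MW^{1/2}$ with $M$ bounded. So each of the three terms in \eqref{three} is a product of bounded operators, two of which are taken from
\[
W^{1/2}P=(W^{1/2}p_q)\otimes p_\parallel,\qquad PW^{1/2}=(p_qW^{1/2})\otimes p_\parallel .
\]
If $K$ is either of these, then $n(\sqrt s,K)=n_+(s,\|p_\parallel\|^2B)$, because $p_\parallel$ has rank one. By the second inequality in \eqref{KF}, each of the three terms has at most $2n_+(s,cB)$ singular values greater than $s/3$, for a suitable $c$. We add them by the first inequality. The last term of \eqref{three} increases $n(s,\cdot)$ by at most its rank.
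\end{proof}

Inserting Proposition \ref{key} in \eqref{Weyl} for $K=T/r$, we get
\begin{equation}\label{master}
\sum_j\Phi(|z_j|/r)\le6\tr\Phi(cB/r)+k\,\Phi(\|T\|/r),\qquad r>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\Phi(t)=\max(0,\ln2t)$ and $\nu=2c$. For small $r$, \eqref{master} yields
\[
(\ln2)\,\#\{j;\ |z_j|>r\}\le6\int_r^{\nu\|B\|}n_+(s,\nu B)\frac{ds}s+O(|\ln r|).
\]
On the interval of integration, $1\le n_+(s,\nu B)\le n_+(r,\nu B)$. Hence the integral absorbs the last term, and is itself $O(n_+(r,\nu B)|\ln r|)$.
\end{proof}

For the next section we apply \eqref{master} once more, with $\Phi(t)=t$ for $t\le1$ and $\Phi(t)=1+\ln t$ for $t\ge1$. Since $c\le\nu$, this gives
\begin{equation}\label{sum}
\sum_j\min(1,|z_j|/r)=O(N_q(r)),\qquad r\searrow0 .
\end{equation}

\section{Spectral shift function and trace formula}\label{s5}

In this section we deduce Theorems \ref{t2} and \ref{t3} from an exact formula for $m_0$, valid in a fixed disc.

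The self-adjoint operators $H$ and $H_0$ are bounded below, and their resolvents differ by a trace class operator. By Krein's theorem \cite[Chapter 8]{Ya}, $\xi$ is a real function in $L^1(\R;\langle\mu\rangle^{-2}d\mu)$, and $m_0(z)=\int\xi(\mu)(z-\mu)^{-2}d\mu$ for $z\in\C_+$. Thus $\pi^{-1}\im m_0(\mu+i\ep)$ is the derivative in $\mu$ of the Poisson integral of $\xi$, and
\begin{equation}\label{Krein}
\xi'=\lim_{\ep\searrow0}\frac1\pi\im m_0(\cdot+i\ep)\quad\text{in }\mathcal D'(\R).
\end{equation}

\begin{prop}\label{exact}{\bf[Representation formula]}
There is a function $F$, holomorphic in $|z|<\rho$, such that
\begin{equation}\label{rep}
m_0(E+z)=\sum_j\Big(\frac1{z-z_j}-\frac1z\Big)+\frac{\tr D}z+F(z),\qquad|z|<\rho,\ \im z>0.
\end{equation}
In particular $\im z_j\le0$. The resonances in $0<|w-E|<\rho$ are the poles of the meromorphic continuation of $m_0$ from $\C_+$, and their multiplicities are the residues.
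\end{prop}

\begin{proof}
Let $0<|z|\le\rho$, with $z$ different from all $z_j$. We have $(z-L)^{-1}\Pi=(z-T)^{-1}-z^{-1}(1-\Pi)$ and $(z-L_0)^{-1}P=z^{-1}P$. Therefore
\[
(z-L)^{-1}-(z-L_0)^{-1}=z^{-1}T(z-T)^{-1}+z^{-1}D+R(z),
\]
where $R(z)=(z-L)^{-1}(1-\Pi)-(z-L_0)^{-1}(1-P)$ extends holomorphically to a neighborhood of $|z|\le\rho$. By the same identity, $R$ is continuous in trace norm on $|z|=\rho$. Cauchy's formula then shows that it is holomorphic in trace norm for $|z|<\rho$. Put $F=\tr R$.

By Lidskii's theorem \cite[Chapter III, \S8]{GK}, the trace of $z^{-1}T(z-T)^{-1}$ is the sum of its non-zero eigenvalues, which are the numbers $z_j/(z(z-z_j))=(z-z_j)^{-1}-z^{-1}$. So the right side of \eqref{rep} equals $m_\te(E+z)$, and Lemma \ref{prelim}(ii) gives \eqref{rep}. The series is meromorphic in $z\ne0$, because $\sum|z_j|<\infty$. Since $m_0$ has no pole in $\C_+$, no $z_j$ lies there.
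\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $r$ be so small that $r\Om\subset\{|z|<\rho/2\}$ and $N_q(r)\ge1$. Put $\zeta_j=z_j/r$ and $\Psi_r(\zeta)=r\,m_\te(E+r\zeta)$. By Proposition \ref{exact},
\begin{equation}\label{split}
\Psi_r(\zeta)=\sum_{\zeta_j\in\Om}\frac1{\zeta-\zeta_j}+G(\zeta,r),\qquad\zeta\in\Om,
\end{equation}
where the function
\[
G(\zeta,r)=\sum_{\zeta_j\notin\Om}\frac{\zeta_j}{\zeta(\zeta-\zeta_j)}
+\frac{\tr D-\#\{j;\ \zeta_j\in\Om\}}\zeta+rF(r\zeta)
\]
is holomorphic in $\Om$. As $\Om$ stays away from $0$, \eqref{sum} gives $\#\{j;\ \zeta_j\in\Om\}=O(N_q(r))$. For $\zeta$ in a compact subset of $\Om$ and $\zeta_j\notin\Om$, we have $|\zeta-\zeta_j|\ge C^{-1}(1+|\zeta_j|)$, so the $j$-th term of the series is $O(\min(1,|\zeta_j|))$. By \eqref{sum} again, $G=O(N_q(r))$ on compact subsets of $\Om$.

The formula for $\xi'$ follows from \eqref{Krein} and \eqref{split}, because $\pi^{-1}\im(\mu+i0-w)^{-1}$ equals $\im w/(\pi|\mu-w|^2)$ if $\im w<0$, and $-\delta(\mu-w)$ if $w$ is real. If $\Om$ is simply connected, let $g$ be the primitive of $G$ vanishing at a fixed point of $\Om$. This point can be joined to all points of $\tOm$ by paths of bounded length within one compact subset of $\Om$. Hence $g=O(N_q(r))$ on $\tOm$.
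\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Denote by $\|f\|_*$ the supremum in the statement, and put $\xi_r(x)=\xi(E+rx)$. The trace to be computed is $-\langle\xi_r',\varphi f\rangle$. By \eqref{Krein} and \eqref{split}, $\xi_r'$ is a measure on $\Om\cap\R$. Its total variation on a compact subset is $O(N_q(r))$, since each pole contributes at most $1$. Choose $\chi\in C_0^\infty(\Om)$ equal to $1$ on $\tOm$. As $\varphi=\chi$ on $I$, replacing $\varphi$ by $\chi|_\R$ changes the trace by $O(N_q(r))\|f\|_*$.

For small $\ep>0$, let $u_\ep(\zeta)=\Psi_r(\zeta+i\ep)-\overline{\Psi_r(\bar\zeta+i\ep)}$. On $\Om\cap\R$, $u_\ep/2\pi i$ tends to $\xi_r'$ by \eqref{Krein}. In $\Om\cap\{\im\zeta\le0\}$, the poles of $u_\ep$ are the points $\zeta_j-i\ep$. Green's formula in the lower half-plane gives, with $\zeta=x+iy$,
\[
-\frac1{2\pi i}\int_\R\chi fu_\ep\,dx
=\sum_j(\chi f)(\zeta_j-i\ep)+\frac1\pi\int_{y<0}fu_\ep\,\bar\partial\chi\,dx\,dy .
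\]
Apply \eqref{split} to $\Om$ and to its mirror image in the real axis. Since $\int_\Om|\zeta-a|^{-1}dx\,dy$ is bounded uniformly in $a\in\C$, the functions $u_\ep$ converge in $L^1(\supp\chi)$ to a function $u_0$ of norm $O(N_q(r))$. Letting $\ep\searrow0$, we find
\[
-\langle\xi_r',\chi f\rangle=\sum_{\zeta_j\in\tOm}f(\zeta_j)
+\sum_{\zeta_j\in\Om\setminus\tOm}(\chi f)(\zeta_j)
+\frac1\pi\int_{y<0}fu_0\,\bar\partial\chi\,dx\,dy .
\]
The second sum has $O(N_q(r))$ terms, all with $\im\zeta_j\le0$, and $\bar\partial\chi$ vanishes on $\tOm$. Hence the last two terms are $O(N_q(r))\|f\|_*$.
\end{proof}

\end{document}
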